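\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ml}{{\mathfrak l}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\mc}{{\mathfrak c}}
\newcommand{\me}{{\mathfrak e}}
\newcommand{\mt}{{\mathfrak t}}
\newcommand{\mz}{{\mathfrak z}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gev}{\g_{\rm ev}}
\newcommand{\god}{\g_{\rm odd}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Ps}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rm}{Remark}
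\newtheorem{Ex}{Example}

\title{Homogeneous strictly pseudoconvex CR manifolds\\ of unimodular Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sasaki manifolds are the strictly pseudoconvex CR manifolds whose Reeb flow preserves the CR structure. We drop this condition and classify, in every dimension, the simply connected homogeneous strictly pseudoconvex CR manifolds of unimodular Lie groups. Those which are not Sasaki form three families: boundaries of Grauert tubes over two-point homogeneous spaces, horospheres in homogeneous Siegel domains, and a one-parameter family for each bounded symmetric domain of rank at most two. As consequences we determine the unimodular Lie groups with a left-invariant strictly pseudoconvex CR structure, and the local models of compact, non-spherical, locally homogeneous strictly pseudoconvex CR manifolds.
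\end{abstract}

\section*{Introduction}

A {\em strictly pseudoconvex CR manifold} is a manifold $M^{2n+1}$, $n\ge1$, with a contact distribution $\ker\eta$ and an integrable complex structure $J$ on it such that $d\eta(X,JX)>0$ for $X\neq0$. When the contact form $\eta$ is fixed, $M$ is called {\em pseudo-Hermitian}. It is a {\em Sasaki manifold} if the Reeb flow of $\eta$ preserves $J$.

We say that $M$ is a {\em homogeneous pseudo-Hermitian manifold of a unimodular Lie group} if a connected Lie group $G$ with $\tr\ad=0$ acts transitively on $M$ and preserves $\eta$ and $J$. Unimodularity is necessary for the existence of compact quotients.

\medskip

The classification of homogeneous strictly pseudoconvex CR manifolds goes back to \'E.~Cartan \cite{Car}, who settled dimension three; see also \cite{Pe}. Dimension five was completed much later \cite{DMT,Lo}. In arbitrary dimension there are classifications under additional hypotheses:
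\begin{itemize}
\item for compact manifolds \cite{MN,AHR,AS};
\item for spherical structures \cite{BS};
\item for sub-Riemannian symmetric spaces and $(\kappa,\mu)$-spaces \cite{BFG,Bo,LL}.
\end{itemize}
For unimodular groups, Alekseevsky, Hasegawa and Kamishima \cite{AHK} treated the Sasaki case. Aspherical compact quotients of Sasaki type are studied in \cite{BK}, and Reeb elements of unimodular contact Lie algebras in \cite{Ga}.

In the Sasaki case the quotient by the Reeb flow is a homogeneous K\"ahler manifold, and the structure theory of such manifolds applies. Without the Sasaki condition the quotient has no induced complex structure. Our main result treats this general case.

\medskip

\noindent{\bf Theorem 4.1.} {\em Let $M$ be a simply connected homogeneous pseudo-Hermitian manifold of a unimodular Lie group. Up to a constant multiple of the contact form, $M$ is one of the following:
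\begin{enumerate}
\item[\rm(1)] a Sasaki manifold;
\item[\rm(2)] the universal cover of the boundary of a Grauert tube over a Euclidean space or a simply connected symmetric space of rank one;
\item[\rm(3)] a unimodular horosphere in a homogeneous Siegel domain of rank at least two;
\item[\rm(4)] a manifold $M_\rho({\cal B})$, where $\rho>0$ and ${\cal B}$ is a bounded symmetric domain of rank one or two.
\end{enumerate}
Conversely, every manifold in {\rm(2)--(4)} is homogeneous under a unimodular Lie group and is not Sasaki.}

\medskip

The three families are defined in Section 3. The simplest horosphere is the tube $\{\im w_1\cdots\im w_r=1\}$, which covers the links of Hilbert modular cusps. For Lie balls, family (4) consists of known $(\kappa,\mu)$-spaces. Its other members belong to $SU(p,1)$, products of two such groups, $SU(p,2)$, $SO^*(10)$ and $E_{6(-14)}$. We have not found these members in the literature.

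The theorem has two consequences. The first extends the classification of unimodular Sasaki Lie groups in \cite{AHK}.

\medskip

\noindent{\bf Theorem 5.1.} {\em A unimodular Lie algebra with a strictly pseudoconvex CR structure is $\su(2)$, $\mathfrak{sl}(2,\R)$, $\su(2)\ltimes\C^2$, or solvable. In the solvable case it is a modification of a Heisenberg algebra, the Euclidean algebra $\me(2)$, or the Lie algebra of a group acting simply transitively on a unimodular horosphere.}

\medskip

\noindent{\bf Theorem 5.2.} {\em Let $X$ be a compact connected strictly pseudoconvex CR manifold which is locally homogeneous and not locally equivalent to the sphere. Then its universal cover is one of the manifolds in Theorem 4.1. In case {\rm(3)} the cone of the Siegel domain is self-dual, and $\pi_1(X)$ meets its translation group in a lattice.}

\medskip

The idea of the proof is to move the CR structure by the Reeb flow in imaginary time. It stays strictly pseudoconvex during an interval $I$, and $I=\R$ exactly in the Sasaki case. At a finite end of $I$ the isotropy algebra jumps. The larger algebra moves the contact form along a locally strictly convex hypersurface $\Sigma$ in a vector space.

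At a lower end, unimodularity and a Bochner formula force $\Sigma$ to be an ellipsoid. This gives (2). At an upper end, $\Sigma$ spans a homogeneous convex cone. If there is no lower end, the weights of this cone force $M$ to be a horosphere, except when $\Sigma$ is a hyperboloid. There an anti-de Sitter deformation is possible, and this gives (4).

Imaginary-time flows come from the theory of Grauert tubes and Monge--Amp\`ere foliations \cite{GS,LS,DK,HK}. Lemma 1.1 adapts a familiar argument on period maps \cite{Schm}. The Bochner formula is a weighted form of the one in \cite{Op,Mi}. The proof of Theorem 4.1 uses none of the CR classifications cited above.

\medskip

Section 1 sets up the imaginary-time flow and recalls facts on Siegel domains. Section 2 studies the ends of $I$, and Section 3 describes the three families. Theorem 4.1 is proved in Section 4, and its consequences in Section 5.

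\section{Preliminaries}

Let $M=G/H$ be a simply connected homogeneous pseudo-Hermitian manifold of dimension $2n+1$, with $G$ connected, unimodular and effective. The group $G$ preserves the Webster metric. Its closure $\bar G$ in the isometry group normalizes $G$ and acts trivially on $\bar\g/\g$, so $\bar G$ is unimodular too. We may therefore assume that $H$ is compact. It is connected, and the Killing form $B$ of $\g$ is negative definite on $\h$.

We regard $\eta$ as an element of $\g^*$. The form $\eta([\cdot,\cdot])$ is symplectic on ${\cal D}=\ker\eta/\h$, and
$$\{x\in\g\mid \eta\circ\ad x=0\}=\h\oplus\R\xi,\qquad \eta(\xi)=1,\quad[\xi,\h]=0.$$
We call any such $\xi$ a {\em Reeb element}. It is unique modulo the center of $\h$. Put
$$A=\ad\xi,\qquad Q(x,y)=\eta([x,Ay]),\qquad \ell(u)=i\,\eta([u,\bar u])$$
for $x,y\in\g$ and $u\in\g_\C$. The image of $A$ lies in $\ker\eta\cap\h^\perp$, where $\perp$ refers to $B$, and this subspace is a complement of $\h\oplus\R\xi$. It follows that $Q$ is symmetric with kernel $\ker A$.

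The $(1,0)$-vectors of the CR structure form a subalgebra $\q$ with $\h_\C\subset\q\subset(\ker\eta)_\C$. The quotient $\q/\h_\C$ is a Lagrangian subspace of ${\cal D}_\C$ which is {\em positive}, that is, $\ell$ is positive definite on it. The data $(\g,\h,\eta,\q)$ determine $M$, and $M$ is Sasaki if and only if $A\q\subset\q$.

For $z\in\C$ set
$$\q_z=e^{zA}\q .$$
This is again a subalgebra with Lagrangian image in ${\cal D}_\C$. It does not depend on the choice of $\xi$, and its positivity depends only on $\im z$. Let $I$ be the largest open interval containing $0$ such that $\q_{it}$ is positive for all $t\in I$. Since $e^{zA}$ preserves $\eta$, we have
$$\ell(e^{itA}u)=i\,\eta([e^{2itA}u,\bar u]).\eqno(1.1)$$

\begin{Lm}
If $I=\R$, then $M$ is Sasaki. If $I=(-\infty,t_0)$, then all eigenvalues of $A$ are purely imaginary. If in addition $A$ is nilpotent, then $A^2=0$, the subspace $\R\xi+A\g$ is abelian, and $Q$ is negative semidefinite.
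\end{Lm}

\begin{proof}
The positive Lagrangians form the Siegel space, which is a bounded domain. The map $z\mapsto\q_z$ is holomorphic on $\{\im z\in I\}$. If $I=\R$, it is constant by Liouville's theorem.

Let $I=(-\infty,t_0)$. For $\gamma\in Sp({\cal D})$, the Kobayashi distance from $\q$ to $\gamma\q$ is $\log\|\gamma\|$, where the operator norm is that of the metric defined by $\q$. In the half-plane, the distance from $0$ to a large real number $s$ is $\log|s|+O(1)$. Holomorphic maps do not increase these distances. Hence $\|e^{sA}\|=O(|s|)$ on ${\cal D}$, and so on $\g$. Thus the eigenvalues of $A$ are imaginary, and $A^2=0$ if $A$ is nilpotent.

In the latter case $2[Ax,Ay]=A^2[x,y]=0$, so $\R\xi+A\g$ is abelian. By (1.1),
$$\ell(e^{itA}u)=\ell(u)+2t\,Q(u,\bar u).$$
Letting $t\to-\infty$ gives $Q(u,\bar u)\le0$ for $u\in\q$. The form $\ell$ vanishes on $A{\cal D}_\C$, so this subspace meets $\q/\h_\C$ trivially. Taking symplectic orthogonals, we get $\q+(\ker A)_\C=\g_\C$. Hence $Q\le0$.
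\end{proof}

We next recall the facts on Siegel domains that we need; see \cite{Vi,PS}. Let $\Omega$ be an open convex cone without lines in a real vector space $V$. Let $U$ be a complex vector space, and $\Phi:U\times U\to V_\C$ a Hermitian map with $\Phi(u,u)\in\bar\Omega\setminus\{0\}$ for $u\ne0$. The associated {\em Siegel domain} is
$${\cal S}=\{(w,u)\in V_\C\times U\mid \im w-\Phi(u,u)\in\Omega\}.$$
Its {\em translation group} $N$ has Lie algebra $U\oplus V$, with $V$ central and $[u,u']=4\im\Phi(u,u')$. The $N$-orbits are the fibers of $\im w-\Phi(u,u)$. Let $\delta$ act by $1$ on $U$ and by $2$ on $V$.

Let $L$ be a connected group of linear automorphisms of ${\cal S}$ such that $L\exp\R\delta$ is transitive on $\Omega$. This is equivalent to transitivity on the dual cone $\Omega^*$. Let $\ml_1$ be the algebraic hull of $\ml$, and put $\me=\ml_1+\R\delta$. The connected group with Lie algebra $\me$ normalizes $L\exp\R\delta$, so it preserves the open orbit $\Omega$. Its isotropy groups on $\Omega$ are compact.

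Fix a maximal split torus $\ma\subset\me$. Then $\ma^*$ has a basis $\ep_1,\dots,\ep_r$, where $r$ is the {\em rank}, with $\ep_i(\delta)=1$ and the following properties.
\begin{enumerate}
\item[(a)] The weights of $V$ are the $2\ep_i$, with weight spaces $\R b_i$, and some of the $\ep_i+\ep_j$. The weights of $U$ are among the $\ep_i$. The vector $\sum y_ib_i$ lies in $\Omega$ if and only if all $y_i>0$.
\item[(b)] There is a maximal triangular subalgebra $\mt=\ma+\sum_{i<j}\mt_{ij}$ of $\me$, simply transitive on $\Omega$, in which $\mt_{ij}$ has weight $\ep_i-\ep_j$. The action $\mt_{ij}\times V_{\ep_i+\ep_j}\to\R b_i$ is a perfect pairing.
\item[(c)] A positive $\mt$-semi-invariant function on $\Omega$ restricts to $c\prod y_i^{c_i}$ on the orthant in (a). If all $c_i>0$, its logarithm is strictly concave and its differential lies in $\Omega^*$.
\item[(d)] If $r=1$, then $\dim V=1$. If $r=2$, then $\Omega$ is a Lorentz cone.
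\end{enumerate}

Define a character of $\me$ by
$$\nu=\tr_\ml+\tr_U+\tr_V,$$
using real traces. The group $L\ltimes N$ is unimodular exactly when $\nu(\ml)=0$. In that case $\ml_1=\ker\nu$, and the $L$-orbits in $\Omega$ are the level sets of a positive $\ml_1$-invariant function $P$, homogeneous of degree one.

\begin{Lm}
On $\ma$ we have $\nu=\sum p_i\ep_i$ with all $p_i>0$.
\end{Lm}

\begin{proof}
The algebra $\me$ acts trivially on $\me/\ml$. So $\tr_\ml=\tr_\me$, and this is the trace on the unipotent radical of $\me$, which lies in $\sum\mt_{ij}$. By (b), each weight $\ep_i-\ep_j$ of the radical is matched by a weight $\ep_i+\ep_j$ of $V$. Together with the weights $2\ep_i$, this gives $p_i\ge2$.
\end{proof}

\section{Degenerations of the CR structure}

In this section $t_0$ is a finite endpoint of $I$, and $\p=\q_{it_0}$. The Hermitian form $\ell$ is semidefinite but not definite on $\p/\h_\C$. Since this subspace is Lagrangian, the null space of $\ell$ in $\p$ is $\p\cap\bar\p$. Define real subspaces $\ml\subset\mm$ by
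$$\ml_\C=\p\cap\bar\p,\qquad \mm_\C=\p+\bar\p,$$
and put
$$U=\mm/\ml,\qquad V=\g/\mm,\qquad k=\dim\ml/\h\ge1 .$$

The subspace $\ml$ is a subalgebra; let $L\subset G$ be the corresponding connected subgroup. The space $\mm/\h$ is the symplectic orthogonal of $\ml/\h$, so $\dim V=k+1$. The space $U$ has a complex structure $J$, defined by $u-iJu\in\p/\ml_\C$, and $\dim_\C U=n-k$.

The group $L$ acts on $U$ and $V$. It preserves $J$ and the Hermitian map $\Phi$ defined by
$$4\,\Phi(u,u)=[Ju,u]\bmod\mm .$$
We have $\eta\in V^*$, and $\eta\circ\Phi$ is positive definite. Hence $\zeta\circ\Phi$ is positive definite for every $\zeta\in L\eta$.

Recall that a hypersurface of $V^*$ transversal to the position vector $\zeta$ carries a {\em centro-affine} connection $\nabla$ and metric $g$. They are defined by
$$D_XY=\nabla_XY-g(X,Y)\,\zeta,\eqno(2.1)$$
where $D$ is the flat connection.

\begin{Ps}
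The algebra $\ml$ acts faithfully on $U\oplus V$. The orbit map immerses $\Sigma=L/H$ in $V^*$ as a hypersurface transversal to the position vector. Its centro-affine metric at $\eta$ is the restriction of $Q$ to $\ml/\h$. This metric is positive definite if $t_0=\inf I$, and negative definite if $t_0=\sup I$.
\end{Ps}

\begin{proof}
The stabilizer of $\eta$ in $\ml$ is $\ml\cap(\h\oplus\R\xi)=\h$. So $\Sigma$ is a hypersurface, and its tangent space at $\eta$ is the annihilator of $\xi$.

An element of $\ml$ acting trivially on $U\oplus V$ lies in $\h$, and acts trivially on $\ml/\h\subset V^*$. Being semisimple, it acts trivially on $\g/\h$. It is therefore zero.

For $x\in\ml$, the curve $\gamma(s)=\eta\circ e^{-s\ad x}$ satisfies $\gamma''(0)(\xi)=-Q(x,x)$. By (2.1), $g=Q$ at $\eta$.

It remains to prove definiteness. Choose a real Lagrangian transversal to $\p/\h_\C$. For $z$ near $0$, write $e^{zA}\p/\h_\C$ as the graph of a symmetric matrix $\tau(z)$, so that positivity means $\im\tau>0$. A vector $x\in\ml\setminus\h$ has the form $(v,\tau(0)v)$, with $v\neq0$ and $\tau(0)v$ real.

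Put $u(z)=(v,\tau(z)v)$. The function $\ell(u(z))$ is a positive constant times $\im({}^tv\,\tau(z)v)$, so it is harmonic. It vanishes at $0$ and is positive where $t_0+\im z\in I$. By Hopf's lemma its normal derivative at $0$ is nonzero.

On the other hand $u(is)=e^{isA}(x+O(s))$, with the error term in $\p$. Since $x$ is null for $\ell$ on $\p$, (1.1) gives
$$\ell(u(is))=2s\,Q(x,x)+O(s^2).$$
So $Q(x,x)\neq0$, and its sign is as stated.
\end{proof}

\begin{Ps}
If $t_0=\inf I$, then the image of $\Sigma$ is an ellipsoid centered at $0$, and $U=0$.
\end{Ps}

\begin{proof}
We first show that $L$ acts on $V$ with determinant one. Unimodularity of $\g$ says that
$$\tr_\ml+\tr_U+\tr_V=0\quad\text{on }\ml.\eqno(2.2)$$
If $n=1$, then $U=0$ and $\ml=\h\oplus\R$ is unimodular, so $\tr_V=0$. Assume now that $n\ge2$.

Let $\mu_0$ be the volume form on $\Sigma$ obtained by contracting a constant volume form of $V^*$ with the position vector. It is $\nabla$-parallel. Put
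$$f(\zeta)=\log\det{}_\C(\zeta\circ\Phi),\qquad \mu=e^f\mu_0 .$$
An element $a\in L$ multiplies $\mu_0$ by $\det_V(a)^{-1}$ and $e^f$ by $\det_U(a)^{-1}$. By (2.2) it multiplies $\mu$ by $\det{\rm Ad}_\ml(a)$. Thus $\mu$ comes from a right Haar measure of $L$. The flow of an invariant vector field on $L/H$ consists of right translations. Therefore every invariant vector field has zero divergence with respect to $\mu$.

For any vector field $X$, the Ricci identity gives
$${\rm div}_\mu(\nabla_XX)=X({\rm div}_\mu X)+\tr\big((\nabla X)^2\big)+{\rm Ric}^\nabla(X,X)-(\nabla df)(X,X).\eqno(2.3)$$
By (2.1), ${\rm Ric}^\nabla=(k-1)g$. The function $f$ is concave on the cone where $\zeta\circ\Phi>0$, and $e^f$ is homogeneous of degree $n-k$. Hence
$$\nabla df=Ddf-(n-k)g\le-(n-k)g .$$

Take for $X$ the $g$-gradient of the function $aH\mapsto\log\det_V(a)$. Both $X$ and $\nabla_XX$ are invariant. By the Codazzi equation, the connection conjugate to $\nabla$ with respect to $g$ is torsion-free. So $\nabla X$ is $g$-self-adjoint, and $\tr((\nabla X)^2)\ge0$. Now (2.3) gives
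$$0\ge(n-1)\,g(X,X).$$
Thus $X=0$, and $\det_V=1$.

It follows that $\mu_0$ is invariant, hence proportional to the volume form of $g$. This says that $\Sigma$ is an elliptic affine hypersphere centered at $0$. Its affine metric is homogeneous, hence complete. By Calabi's theorem \cite{Cal}, a complete elliptic affine hypersphere is an ellipsoid. For $k=1$ this is elementary, since the curve is an orbit of a one-parameter subgroup of $SL(2,\R)$ and bends towards the origin.

In particular $-\eta\in L\eta$. Both $\eta\circ\Phi$ and $-\eta\circ\Phi$ are then positive definite, so $U=0$.
\end{proof}

\begin{Ps}
If $t_0=\sup I$, then $\R_+L\eta$ is the dual cone of an open convex cone $\Omega\subset V$ without lines, and $\xi\bmod\mm$ lies in $\Omega$. The pair $(\Omega,\Phi)$ defines a Siegel domain of rank $r\ge2$. The group $L$ acts on it as in Section 1, with $\nu(\ml)=0$.
\end{Ps}

\begin{proof}
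We use the following theorem of Koszul \cite{Ko}. Let a simply connected flat affine manifold carry a closed $1$-form $\alpha$ with $D\alpha$ positive definite. If a transitive group preserves $D$ and $\alpha$, then the developing map is a diffeomorphism onto a convex domain without lines.

Give $\R_+\times\widetilde\Sigma$ the flat structure pulled back from $V^*$, and let $F$ be the projection to $\R_+$. The Hessian of $F$ vanishes in the radial direction. By (2.1) it equals $g<0$ along $\Sigma$. So Koszul's theorem applies to $\alpha=-d\log F$, and $\R_+L\eta$ is an open convex cone without lines. Let $\Omega$ be its dual.

The function $F$ is concave and $dF_\eta=\xi$. Hence $\zeta(\xi)\ge F(\zeta)>0$ on $\Omega^*$, and $\xi\in\bar\Omega$. Since $Q$ is definite on $\ml/\h$, the $\R_+L$-orbit of $\xi$ in $V$ is open. So $\xi\in\Omega$.

The positivity of $\zeta\circ\Phi$ for $\zeta\in\Omega^*$ gives $\Phi(u,u)\in\bar\Omega\setminus\{0\}$ for $u\neq0$. We have $r\ge2$ because $\dim V\ge2$. Finally, $\nu(\ml)=0$ is the unimodularity of $\g$.
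\end{proof}

\section{Homogeneous CR manifolds of non-Sasaki type}

We now describe the three families. In each of them the subalgebras $\q_{it}$ degenerate at a finite time, so none is Sasaki.

\begin{Ex}[Grauert tubes]
Let $S=G/L$ be a Euclidean space or a simply connected symmetric space of rank one, with $\dim S=n+1$ and $G$ its connected isometry group. The group $G$ is unimodular and acts transitively on the unit cotangent bundle $G/H$. The Reeb flow of the canonical contact form is the geodesic flow.

Continue the complexified vertical distribution along this flow to imaginary time:
$$\q=e^{i\rho A}\ml_\C,\qquad\rho>0 .$$
This is the CR structure of the boundary of the {\em Grauert tube} of radius $\rho$ \cite{GS,LS,HK}. Every $\rho$ is allowed if $S$ is flat or compact. If $S$ is of noncompact type with minimal curvature $-1$, the range is $0<\rho<\pi/2$.
\end{Ex}

\begin{Ex}[Horospheres]
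Let ${\cal S}$ and $L$ be as in Section 1, with $r\ge2$ and $\nu(\ml)=0$. We call
$$\{(w,u)\mid P(\im w-\Phi(u,u))=1\}$$
a {\em unimodular horosphere}. It is a contractible orbit of the unimodular group $L\ltimes N$, and the other orbits in ${\cal S}$ are its dilates. By Lemma 1.2 and (c), the function $-\log P(\im w-\Phi(u,u))$ is strictly plurisubharmonic. So the horosphere is strictly pseudoconvex.

Every homogeneous Siegel domain of rank at least two contains such a hypersurface: take for $\ml$ the kernel of $\nu$ in a triangular algebra.

Let $\p=\ml_\C+\{u-iJu\mid u\in U\}$. Then $\bar\p$ is the complex isotropy algebra of the origin. Hence for $\xi\in\Omega$ the CR structure of the orbit through $(i\rho\xi,0)$ is
$$\q=e^{-i\rho\ad\xi}\p .\eqno(3.1)$$
The contact form is $d\log P_\xi$ on $V$ and zero on $\ml+U$, and $\xi$ is a Reeb element.
\end{Ex}

\begin{Ex}[Symmetric domains of rank at most two]
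Let ${\cal B}$ be a bounded symmetric domain of rank one or two, with Lie algebra $\g$. Its maximal tube-type subdomain is a Lie ball of some dimension $k$, with Lie algebra $\s=\so(2,k)$. Let $\mc$ be the centralizer of $\s$ in $\g$. There is a symmetric decomposition
$$\g=(\s\oplus\mc)\oplus\god .$$
The cases are listed below; the last column gives the CR dimension $n=k+\frac12\dim\god$ of the manifold to be constructed.
$$
\begin{array}{l|c|c|c}
\g&k&\mc&n\\ \hline
\su(p,1)&1&\mathfrak u(p-1)&2p-1\\
\su(p,1)\oplus\su(q,1)&2&\mathfrak u(p-1)\oplus\mathfrak u(q-1)&2p+2q-2\\
\so(2,k),\ k\ge3&k&0&k\\
\su(p,2),\ p\ge3&4&\mathfrak u(p-2)&4p-4\\
\so^*(10)&6&\mathfrak u(1)&14\\
\me_{6(-14)}&8&\mathfrak u(1)&24
\end{array}
$$

The element of $\g$ which defines the complex structure of ${\cal B}$ at a point of the Lie ball has the form $\xi+z'$. Here $\xi$ generates $\so(2)\subset\s$, and $z'$ is central in $\mc$. Both $\ad\xi$ and $\ad z'$ have eigenvalues $\pm i/2$ on $\god$. They agree on its noncompact part and are opposite on its compact part \cite{KW}.

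Let $\langle\ ,\ \rangle$ be the invariant form on $\g$ which restricts to the Killing form of $\s$. Let $\eta$ be the positive multiple of $-\langle\xi,\cdot\rangle$ with $\eta(\xi)=1$. Let $\mathfrak u$ be the $i/2$-eigenspace of $\ad z'$. Put
$$\h=\so(k)\oplus\mc,\qquad \p=(\so(1,k)\oplus\mc)_\C+\mathfrak u,\qquad \q=e^{-i\rho A}\p,\eqno(3.2)$$
where $\rho>0$ and $A=\ad\xi$. The subspace $\mathfrak u$ is abelian and is normalized by $\s\oplus\mc$. So $\p$ and $\q$ are subalgebras of $(\ker\eta)_\C$.

We check that $\q$ is positive, omitting the positive factor in $\eta$. If $u\in\mathfrak u$ and $Au=i\lambda u$, then $\ell(u)=\lambda\langle u,\bar u\rangle$. This is positive both for noncompact $u$, where $\lambda=1/2$, and for compact $u$, where $\lambda=-1/2$. If $x$ is a complex combination of boosts in $\so(1,k)$, then $A^2x=-x$ and
$$\ell(e^{-i\rho A}x)=\sinh(2\rho)\,\langle Ax,A\bar x\rangle>0 .$$
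These three parts of $\q/\h_\C$ are mutually orthogonal.

We write $M_\rho({\cal B})$ for the simply connected homogeneous pseudo-Hermitian manifold defined by (3.2). Its group is semisimple, hence unimodular.
\end{Ex}

\section{Homogeneous pseudo-Hermitian manifolds of unimodular Lie groups}

\begin{Th}
Let $M$ be a simply connected homogeneous pseudo-Hermitian manifold of a unimodular Lie group. Up to a constant multiple of the contact form, $M$ is one of the following:
\begin{enumerate}
\item[\rm(1)] a Sasaki manifold;
\item[\rm(2)] the universal cover of the boundary of a Grauert tube over a Euclidean space or a simply connected symmetric space of rank one;
\item[\rm(3)] a unimodular horosphere in a homogeneous Siegel domain of rank at least two;
\item[\rm(4)] a manifold $M_\rho({\cal B})$, where $\rho>0$ and ${\cal B}$ is a bounded symmetric domain of rank one or two.
\end{enumerate}
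Conversely, every manifold in {\rm(2)--(4)} is homogeneous under a unimodular Lie group and is not Sasaki.
\end{Th}

The converse was shown in Section 3. If $I=\R$, we are in case (1) by Lemma 1.1. We treat next the case where $I$ has a lower end.

\begin{Ps}
If $\inf I$ is finite, then $M$ is as in {\rm(2)}.
\end{Ps}

\begin{proof}
Put $\rho=-\inf I$. By Proposition 2.2 we have $\p=\ml_\C$, $V=\g/\ml$ and $k=n$. The algebra $\ml$ acts faithfully on $V$ by skew-symmetric maps, and $L$ is transitive on the unit sphere.

If $n=1$, then $\ml=\so(2)$, and $\g$ is the algebra of Killing fields of a simply connected surface $S$ of constant curvature.

If $n\ge2$, the covering $L/H\to S^n$ is a diffeomorphism, so $L$ is compact. Then $S=G/L$ is a simply connected Riemannian manifold, and $G$ is transitive on its unit cotangent bundle. By the theorem of Tits and Wang \cite{Ti,Wa}, $S$ is Euclidean or symmetric of rank one.

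In both cases $M$ covers the unit cotangent bundle of $S$. The form $\eta$ is the canonical one, and $\ml/\h$ is the vertical space. Finally $\q=e^{i\rho A}\ml_\C$, as in Example 1.
\end{proof}

For the rest of this section $I=(-\infty,t_0)$ with $t_0$ finite. We use the Siegel domain of Proposition 2.3, together with the notation of Sections 1 and 2.

\begin{Lm}
Suppose that $\g=\g_0\oplus\g_1\oplus\g_2$ is a graded Lie algebra with $\g_0=\ml$ and $\g_0+\g_1=\mm$, and that $\g_2$ contains a Reeb element. Then $M$ is as in {\rm(3)}.
\end{Lm}

\begin{proof}
Identify $\g_1$ with $U$ and $\g_2$ with $V$. Then $\p=\ml_\C+\{u-iJu\}$. Since $\p$ is a subalgebra, the bracket $U\times U\to V$ is $J$-invariant, and so equals $4\im\Phi$. Thus $\g$ is the Lie algebra of $L\ltimes N$. Moreover $\q=e^{-it_0A}\p$ with $\xi\in\Omega$, which is (3.1).
\end{proof}

We produce such a grading from a torus of derivations. The algebraic hull of $\ad\ml$ in ${\rm Der}(\g)$ consists of traceless derivations which preserve $\ml$, $\mm$ and $\p$. It maps onto $\ml_1$. Let $\ma_0$ be a maximal split torus of this hull. We may take for $\ma$ the sum of $\R\delta$ and the image of $\ma_0$; that image is then $\ma\cap\ker\nu$.

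The weights of $\ma_0$ on $\g$ are the restrictions of the weights of $\ma$ on $\ml$, $U$ and $V$. The latter are integer combinations of the $\ep_i$, because $\ml\subset\mathfrak{gl}(U\oplus V)$. Their coefficient sums are $0$, $1$ and $2$ respectively.

We call $\nu$ {\em exceptional} if $r=2$ and $p_1=p_2$.

\begin{Ps}
If $\nu$ is not exceptional, then $M$ is as in {\rm(3)}.
\end{Ps}

\begin{proof}
Suppose that an integer combination $\sum m_i\ep_i$ vanishes on $\ma_0$, and that $d=\sum m_i\neq0$. The combination is a multiple of $\nu$. By Lemma 1.2, all $m_i$ are nonzero and have the same sign. Since $r\ge2$ and $\nu$ is not exceptional, it follows that
$$|d|\ge3.\eqno(4.1)$$

In particular, the weights of $\ma_0$ on $\ml$, $U$ and $V$ form three disjoint sets. They give a decomposition
$$\g=\g_0\oplus\g_1\oplus\g_2,\qquad\g_0=\ml,\quad\g_0+\g_1=\mm .$$
By (4.1), a component $\g_a\times\g_b\to\g_c$ of the bracket vanishes unless $a+b=c$ or $a+b-c\ge3$. Thus each $\g_a$ is an $\ml$-module, and
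$$[\g_1,\g_1]\subset\g_2,\qquad[\g_2,\g_1]\subset\g_0,\qquad[\g_2,\g_2]\subset\g_0+\g_1 .\eqno(4.2)$$
We must show that the last two brackets vanish.

Let $\xi'$ be the $\g_2$-component of $\xi$. The form $\eta\circ\ad\xi'$ vanishes on $\g_1+\g_2$ by (4.2). It vanishes on $\ml$ because $\xi-\xi'\in\mm$. So $\xi'$ is a Reeb element, and we may assume $\xi\in\g_2$.

Identify $\g_2$ with $V$. No weight $2\ep_i+2\ep_j$ vanishes on $\ma_0$, so $B(b_i,b_j)=0$. The $L$-invariant quadratic form $B|_V$ therefore vanishes at $\sum b_i\in\Omega$. Hence it vanishes on $\Omega$, and $\tr A^2=B(\xi,\xi)=0$. The eigenvalues of $A$ are imaginary, so $A$ is nilpotent.

By Lemma 1.1, $A^2=0$ and $\g_2=\R\xi+A\ml$ is abelian. Further, $A\g_1\subset\ml\cap\ker A=\h$, while $A\g\subset\h^\perp$. So $A\g_1=0$. Since $\xi$ generates the $\ml$-module $\g_2$, we get $[\g_2,\g_1]=0$. Lemma 4.1 now applies.
\end{proof}

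\begin{Ps}
If $\nu$ is exceptional, then $M$ is as in {\rm(3)} or {\rm(4)}.
\end{Ps}

\begin{proof}
Here $\Omega$ is the Lorentz cone in $V=\R^{1,k}$, and $P^2$ is the Lorentz form up to a factor. So $L$ acts by Lorentz transformations, transitively on a hyperboloid.

After conjugating $\ma_0$ by an element of $L$ and rescaling the $b_i$, we may assume that $\xi\equiv b_1+b_2$ modulo $\mm$. The form $\eta$ annihilates $[\ml,\xi]$, so on $V$ it is proportional to the Lorentz dual of $\xi$.

Choose $\beta\in\ma_0$ with $\ep_1(\beta)=1$ and $\ep_2(\beta)=-1$, and write $\g(j)$ for the $j$-eigenspace of $\beta$. Let $\mc\subset\h$ be the kernel of the action of $\ml$ on $V$. The algebra $\ml$ preserves the definite form $B|_\mc$, so $\beta$ vanishes on $\mc$. Hence the eigenvalues of $\beta$ on $\ml$ and on $V$ lie in $\{0,\pm2\}$, while those on $U$ are $\pm1$. We obtain a ${\bf Z}_2$-grading
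$$\g=\gev\oplus\god,\qquad \mm=\ml\oplus\god,\qquad \gev/\ml=V .$$
Note that $\eta$ vanishes on $\g(0)$ and on $\god$.

\smallskip

{\em Step 1: $\ml/\mc=\so(1,k)$.} This is clear for $k=1$. Let $k\ge2$. A proper connected transitive group of isometries of real hyperbolic space fixes a point at infinity \cite{CG}. Suppose this happens for $L$. Up to exchanging $b_1$ and $b_2$, the eigenvalues of $\beta$ on $\ml$ are then $0$ and $2$, and there is $x\in\ml\cap\g(2)$ with $x^2b_2\ne0$.

Let $0\neq u\in U$ have eigenvalue $-1$. Then $\Phi(u,u)$ is a nonzero multiple of $b_2$, and $x^2u=0$. Hence
$$2\Phi(xu,xu)=x^2\Phi(u,u)\neq0 .$$
So $x$ maps the $(-1)$-eigenspace of $U$ injectively into the $1$-eigenspace. Thus $\tr_U\beta\ge0$, $\tr_V\beta=0$ and $\tr_\ml\beta>0$. This contradicts $\tr_\g\beta=0$.

\smallskip

{\em Step 2: the even part.} For $c\in\mc$, the semisimple map $\ad c$ sends $\gev$ into $\ml$. So $[c,\gev]=[c,\ml]\subset\mc$, and $\mc$ is an ideal of $\gev$. Since $B$ is definite on $\mc$, we have a direct sum of ideals
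$$\gev=\s\oplus\mc,\qquad \s=\gev\cap\mc^\perp .$$

By Step 1, the pair $(\s,\ml\cap\s)$ defines a locally homogeneous Lorentzian manifold with isotropy algebra $\so(1,k)$. Such a manifold has constant curvature. So there is a symmetric decomposition $\s=\so(1,k)\oplus V$, and $\s$ is the Poincar\'e, de Sitter or anti-de Sitter algebra.

The timelike vector $b_1+b_2\in V\subset\s$ is a Reeb element, and we take it as $\xi$. In the de Sitter case $A$ has nonzero real eigenvalues, which Lemma 1.1 excludes.

\smallskip

{\em Step 3: the Poincar\'e case.} Here $V$ is an abelian ideal of $\s$ with $[\s,V]=V$, so it acts nilpotently on $\g$. By Lemma 1.1, $Q$ is semidefinite.

For $u\in\g(\pm1)$ we have $[u,Au]\in\g(0)+\g(\pm4)=\g(0)$. Hence $Q(u,u)=0$, and so $Au=0$. Since $\xi$ generates the $\ml$-module $V$, we get $[V,\god]=0$. Consequently $[\god,\god]$ centralizes $V$, and it lies in $V\oplus\mc$.

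For $u\in\g(1)$ and $u'\in\g(-1)$ we have
$$B(u,u')=\tr([\beta,\ad u]\ad u')=\tr(\beta\ad[u,u']).$$
The map $\ad[u,u']$ commutes with $\beta$. Its eigenvalues are imaginary, since $[u,u']\in V\oplus\mc$. So the last trace is zero.

Thus $\god$ lies in the kernel of $B$, and hence so does $[\god,\god]$. As $B$ is definite on $\mc$ and $V\perp\mc$, we conclude that $[\god,\god]\subset V$. Therefore $\g=\ml\oplus\god\oplus V$ is graded, and Lemma 4.1 applies.

\smallskip

{\em Step 4: the anti-de Sitter case.} Here $\s=\so(2,k)$, and $\xi$ spans $\so(2)$. The form $B$ is nondegenerate on $\s\oplus\mc$, so its kernel is an ideal contained in $\god$. For $0\ne u\in\god$, the bracket $[Ju,u]$ is a nonzero even element. Hence the kernel is zero, and $\g$ is semisimple.

Let $\beta'\in\so(1,k)\subset\s$ be the boost acting on $V$ as $\beta$ does. It is diagonalizable over $\R$, and together with $\delta$ it spans a maximal split torus of $\me$. By (a), its eigenvalues on $\god$ are $\pm1$. So its centralizer lies in $\s\oplus\mc$.

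Two facts follow. A maximal split torus of $\s$ containing $\beta'$ is maximal split in $\g$. Also $\g$ has no compact factor, since such a factor would be an ideal of $\g$ contained in $\mc\subset\h$.

The restricted roots of $\s$ are as follows, with $e_i(\beta')=1$. For $k=1$ they are $\pm2e_1$, of multiplicity one. For $k\ge2$ they are $\pm2e_1$ and $\pm2e_2$, of multiplicity one, and $\pm e_1\pm e_2$, of multiplicity $k-2$.

The weights of $\god$ take the values $\pm1$ on $\beta'$, and their set is invariant under the reflections $e_i\mapsto-e_i$. So they are among the $\pm e_i$. Thus $\g$ has real rank at most two, and each simple factor has a restricted root system of type $C$ or $BC$ whose longest roots have multiplicity one.

By the tables of restricted roots, $\g$ is one of the Hermitian algebras in Example 3, and $\s$ is the algebra of a maximal tube-type subdomain. Choose the complex structure on each factor of ${\cal B}$ to agree with $\xi$. After rescaling $\eta$, the data $\xi$, $\eta$, $\h$ and $\ml$ are those of Example 3.

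It remains to identify $J$ on $\god$. It commutes with $\mc$, and hence with the complex structure $J_0=2\ad z'$. Both $J$ and $J_0$ are compatible with the symplectic form $\eta([\cdot,\cdot])$ and positive for it; for $J_0$ this was checked in Example 3. So they cannot be opposite on a nonzero subspace, and $J=J_0$. Therefore $\p$ is the algebra in (3.2), and $M=M_{t_0}({\cal B})$.
\end{proof}

Lemma 1.1 and Propositions 4.1--4.3 together prove Theorem 4.1.

\begin{Rm}
It is not necessary to assume that the group preserves a contact form. By Schoen's theorem \cite{Scho}, the CR automorphism group of a strictly pseudoconvex manifold acts properly, unless the manifold is the sphere or the Heisenberg group. These two are homogeneous Sasaki manifolds of unimodular groups, and a proper transitive group preserves a contact form. So Theorem 4.1 lists all simply connected strictly pseudoconvex CR manifolds with a transitive unimodular group of CR automorphisms.
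\end{Rm}

\begin{Rm}
In case (1), $M$ is a principal $\R$- or $S^1$-bundle over a homogeneous K\"ahler manifold of $G$; for these see \cite{DN,AHK}. The K\"ahler product decomposition in Proposition 4.2 of the arXiv version of \cite{AHK} needs a qualification. The Siegel--Jacobi space $(SL(2,\R)\ltimes\R^2)/SO(2)$ has a unimodular group and is a product as a complex manifold, but not as a K\"ahler manifold. We do not use that proposition.
\end{Rm}

\section{Lie groups and compact quotients}

We first take $H$ trivial. The word {\em modification} is used as in \cite{AHK}: the bracket is twisted by skew-symmetric derivations which preserve the structure.

\begin{Th}
A unimodular Lie algebra with a strictly pseudoconvex CR structure is $\su(2)$, $\mathfrak{sl}(2,\R)$, $\su(2)\ltimes\C^2$, or solvable. In the solvable case it is a modification of a Heisenberg algebra, the Euclidean algebra $\me(2)$, or the Lie algebra of a group acting simply transitively on a unimodular horosphere.
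\end{Th}

\begin{proof}
We go through the proof of Theorem 4.1 with $\h=0$. In case (1), Theorem 2.1 of \cite{AHK} gives $\su(2)$, $\mathfrak{sl}(2,\R)$ and the modifications of Heisenberg algebras.

In case (2), $L$ covers the sphere $S^n$, so $n=1$ or $n=3$. For $n=1$ we get $\su(2)$, $\mathfrak{sl}(2,\R)$ and $\me(2)$. For $n=3$ we have $\g=\su(2)\oplus\C^2$ as an $\su(2)$-module. There is no semisimple Lie algebra of dimension seven, so $\C^2$ is the radical. It is abelian because it is irreducible.

In case (3), the linear group $L$ acts simply transitively on a contractible hypersurface. It has no compact subgroup of positive dimension, so it is solvable.

In case (4), $\so(k)\oplus\mc=0$ forces $\g=\mathfrak{sl}(2,\R)$.
\end{proof}

A CR manifold is {\em locally homogeneous} if any two of its points are related by a local CR automorphism. Spherical manifolds always have this property, so we set them aside.

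\begin{Th}
Let $X$ be a compact connected strictly pseudoconvex CR manifold which is locally homogeneous and not locally equivalent to the sphere. Then its universal cover is one of the manifolds in Theorem 4.1. In case {\rm(3)} the cone of the Siegel domain is self-dual, and $\pi_1(X)$ meets its translation group in a lattice.
\end{Th}

\begin{proof}
The Chern--Moser curvature of $X$, or the Cartan curvature if $n=1$, vanishes nowhere. There is a unique contact form $\eta$ for which it has norm one, and all local CR automorphisms preserve $\eta$.

The Webster metric on the universal cover $M$ is complete. So the local infinitesimal automorphisms extend to $M$ and integrate \cite{Si}, and the identity component $G$ of the automorphism group of $(M,\eta,J)$ is transitive. The full group has compact isotropy, hence finitely many components. Thus $\Gamma=\pi_1(X)\cap G$ is a uniform lattice in $G$. So $G$ is unimodular, and Theorem 4.1 applies.

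In case (3) we have $G=L\ltimes N$. Let $\ml_u$ be the unipotent radical of $\me$. It lies in $[\mt,\mt]\subset\ml$. The nilradical of $\g$ is $\ml_u+U+V$, and its center is
$$\mz=\{v\in V\mid \ml_uv=0\}.$$

Since $M$ is contractible and $G$ is effective, $G$ has no nontrivial compact normal subgroup. By Mostow's theorem \cite{Mo}, $\Gamma$ then meets the nilradical of $G$ in a lattice, and hence also meets its center in a lattice. It follows that $G$ acts on $\mz$ with determinant one. So the sum of the $\ma$-weights of $\mz$ is a positive multiple of $\nu$. By Lemma 1.2, every index occurs in some weight of $\mz$.

Suppose that $\ep_i+\ep_j$, with $i<j$, is a weight of $\mz$. By (b), $b_i\in\mz$ and $\mt_{ij}\not\subset\ml_u$. So $\ep_i-\ep_j$ is a restricted root of the reductive part of $\me$. Its reflection reverses the string $2\ep_i,\ \ep_i+\ep_j,\ 2\ep_j$ of weights of $V$. Hence $b_j\in\mz$ as well.

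Therefore $\mz$ contains every $b_i$, and $\ml_u$ fixes the point $\sum b_i\in\Omega$. The isotropy group of this point is compact, so $\ml_u=0$. Thus $N$ is the nilradical of $G$, and $\me$ is reductive. A convex cone with a transitive reductive group is self-dual \cite{Vi}.
\end{proof}

\begin{Rm}
All manifolds in (2) and (4) have compact quotients, because their groups are Euclidean or semisimple and contain uniform lattices. In (3), each totally real number field $K$ of degree $r\ge2$ gives one: the quotient of $\{\im w_1\cdots\im w_r=1\}$ by the semidirect product of ${\cal O}_K$ with its group of totally positive units.
\end{Rm}

\end{document}
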